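\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmr}{First Rigidity Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\lam}{\mathcal{L}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\uc}{\mathbb{S}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\ol}{\overline}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\bd}{\mathrm{Bd}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title[Rigidity of linked laminations]{A short proof of the rigidity of\\
linked laminations of any degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F20; Secondary 37E10, 37F10}
\keywords{Complex dynamics; laminations; critical portraits; Siegel gaps}

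\begin{abstract}
Blokh, Oversteegen, Ptacek and Timorin proved that two invariant
laminations whose critical quadrilaterals are linked or essentially equal
have the same perfect part, the same critical pattern in it, and the same
Siegel part. Their proof classifies the orbits of pairs of crossing
leaves. We give a short proof that needs no such classification. It
discards countably many leaves at the outset and counts the others by
their itineraries.
\end{abstract}

\maketitle

\section{Introduction}

Polynomials of degree $d$ with connected Julia sets, taken up to affine
conjugacy, form the \emph{connectedness locus}. For $d=2$ this is the
Mandelbrot set, and Thurston's model of it rests on his theorem that minors
of quadratic laminations never cross \cite{thu}. A substitute for this
theorem in arbitrary degree is the First Rigidity Theorem of Blokh,
Oversteegen, Ptacek and Timorin \cite{bopt}. The aim of this note is to
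give a short proof of it.

\subsection{Laminations}
An invariant lamination is a closed family of non-crossing chords of the
unit disk that is compatible with multiplication of angles by $d$. It is
\emph{quadratically critical} if its criticality is concentrated in $d-1$
possibly degenerate quadrilaterals. Roughly speaking, two such laminations
are \emph{linked or essentially equal} if corresponding quadrilaterals have
alternating vertices or a common diagonal. Precise definitions are given in
Sections~\ref{s:general} and~\ref{s:linked}.

\subsection{Previous work}
The First Rigidity Theorem is stated in the introduction of \cite{bopt},
and in full as Theorem~3.57. The Second Rigidity Theorem and the parameter
models of that memoir are derived from it; we do not repeat those
derivations. See \cite{cubic,slice} for cubic versions, \cite{dendr} for
a further application, and \cite{root,gao} for recent work involving
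perfect parts of laminations.

The proof in \cite{bopt}, the only one known to us, studies
\emph{accordions}, each formed by a leaf of one lamination and the leaves
of the other that cross it. It classifies order preserving accordions and
describes their periodic and wandering orbits (statements 2.30 and
3.36--3.43). It then analyzes collapses around chains of critical chords
(3.49--3.51). It also uses Kiwi's theorems on wandering polygons and
infinite gaps \cite{kiw02}, and the classification of periodic gaps of
degree one.

\subsection{Overview of the method}
We prove the theorem in the generality of \cite{bopt}. The degree is
arbitrary, degenerate quadrilaterals and critical clusters are allowed, and
the laminations need not come from equivalence relations.

\begin{thmr}
Let $\lam_1$ and $\lam_2$ be invariant laminations with linked or
essentially equal quadratically critical portraits.
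\begin{enumerate}
\item The perfect parts of $\lam_1$ and $\lam_2$ coincide, and the two
portraits have the same critical pattern in this common perfect part.
\item The Siegel parts of $\lam_1$ and $\lam_2$ coincide. Moreover, there
is a bijection between the Siegel gaps of $\lam_1$ and those of $\lam_2$
that preserves skeletons and decorations.
\end{enumerate}
\end{thmr}

The main work is in (1). We keep only \emph{generic} leaves, whose
endpoints are irrational and never hit a vertex of a critical
quadrilateral or cluster. Such leaves never collapse. The orbit of a
generic leaf of $\lam_2$ crosses any given leaf of $\lam_1$ at most twice,
so it eventually avoids the quadrilaterals of $\lam_1$. From then on it has
an itinerary with respect to \emph{one fixed} collection of critical chords
of $\lam_1$. This itinerary is determined by any leaf or gap of $\lam_1$
that the leaf meets, and each itinerary belongs to finitely many generic
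leaves. Hence $\lam_2\sm\lam_1$ is countable.

This reduction to a count is the new step. It replaces the structure theory
listed above, and we need not know that infinite gaps are eventually
periodic. The only outside results on dynamics that we use are two basic
properties of invariant laminations (Theorem~\ref{t:bmov}) and, for (2),
Poincar\'e's theorem on circle maps.

Several ingredients are borrowed, although all of them are proved here. From
\cite{bopt} come the principle of \emph{smart criticality}
(Lemma~\ref{l:smart}; cf.\ 3.45--3.47 there), the nested arcs in
Lemma~\ref{l:three} (cf.\ 3.36 and 3.38), and the use of rotating fibers in
Subsection~\ref{ss:siegel} (cf.\ 2.33 and 3.48). Lemma~\ref{l:generic} is
essentially \cite[Lemma~2.29]{bopt}, which relies on \cite{bmov}.
Itineraries with respect to critical chords are a classical tool; see
\cite{bfh,kiw04,zeng}. Lemma~\ref{l:wander} is a weak form of Kiwi's bound
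\cite{kiw02}, and its proof uses his idea of following the short arcs that
contain critical values.

\subsection{Organization of the paper}
Section~\ref{s:general} concerns a single lamination. In
Section~\ref{s:linked} we compare two laminations. Part (1) of the theorem
is Theorem~\ref{t:perfect}, and part (2) is Lemma~\ref{l:pair} together
with Theorem~\ref{t:siegel}.

\section{Invariant laminations: general properties}\label{s:general}

\subsection{Basic definitions}
Fix $d\ge2$. Identify the boundary $\uc$ of the open unit disk $\disk$ with
$\mathbb R/\mathbb Z$, and set $\si(x)=dx$. Arcs $(a,b)$ and $[a,b]$ run
counterclockwise. Two distinct chords \emph{cross} if they meet in $\disk$.
If $P$ is the convex hull of a closed subset of $\uc$, then the points of
$P\cap\uc$ are its \emph{vertices}, the non-degenerate chords in its
boundary $\bd(P)$ are its \emph{edges}, and $\si(P)$ is the convex hull of
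$\si(P\cap\uc)$.

\textbf{A subscript on a point or a subset of $\ol\disk$ denotes an
iterate:} $x_n=\si^n(x)$ and $P_n=\si^n(P)$. A point has a finite orbit if
and only if it is rational. Since $\si^p$ multiplies small distances by
$d^p$,
\begin{equation}\label{e:exp}
\text{if $\mathrm{dist}(x_{kp},y_{kp})\to0$ as $k\to\infty$, then
$x_{kp}=y_{kp}$ for large $k$.}
\end{equation}

\begin{dfn}[Invariant laminations]
A \emph{lamination} $\lam$ is a family of pairwise non-crossing chords,
called \emph{leaves}, that is closed in the Hausdorff metric and contains
all points of $\uc$ as degenerate leaves. It is \emph{invariant} if
$\si(\lam)=\lam$ and every leaf with a non-degenerate image is one of $d$
pairwise disjoint leaves with that image. A \emph{gap} is the closure of a
component of $\disk\sm\bigcup\lam$. A \emph{cell} is a leaf or a gap.
\end{dfn}

The cells cover $\ol\disk$. Each cell is the convex hull of its vertices,
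and its boundary is a union of leaves. On each of its sides, a
non-degenerate leaf either bounds a gap or is a limit of leaves. We extend
$\si$ affinely over every leaf.

\begin{thm}[{\cite[Theorem 3.2 and Corollary 3.7]{bmov}}]\label{t:bmov}
An invariant lamination has the following properties.
\begin{enumerate}
\item The image of a cell is a cell. If $P$ and $P_1$ are gaps, then
$\si:\bd(P)\to\bd(P_1)$ is a positively oriented composition of a monotone
map and a covering.
\item If $\ol{xy}$ and $\ol{xz}$ are leaves and $x_1,y_1,z_1$ are distinct,
then $\si$ preserves the circular order of $x,y,z$.
\end{enumerate}
\end{thm}

Call a subset of $\uc$ \emph{orderly} if every iterate of $\si$ is
injective on it and preserves its circular order.

\begin{lem}[Three crossings]\label{l:three}
Let $m=\ol{xy}$ be a leaf of an invariant lamination. Suppose that, for
three different indices $n$, the leaves $m_n$ cross one and the same chord,
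and that their endpoints together form an orderly set. Then $x$ and $y$ are
rational.
\end{lem}

\begin{proof}
For two of the indices, say $i$ and $i+p$ with $p>0$, the points $x_i$ and
$x_{i+p}$ lie on the same side of the chord. As $m_i$ and $m_{i+p}$ do not
cross, one of the arcs $[x_i,y_i]$, $[x_{i+p},y_{i+p}]$ contains the other.
Their endpoints form an orderly set, so the arcs $[x_{i+kp},y_{i+kp}]$,
$k\ge0$, form a monotone sequence. Hence $x_{i+kp}$ and $y_{i+kp}$
converge. Applying \eqref{e:exp} to the pairs $x_i,x_{i+p}$ and
$y_i,y_{i+p}$, we see that $x$ and $y$ have finite orbits.
\end{proof}

\subsection{Itineraries}

\begin{dfn}[Full collections and itineraries]
A non-degenerate chord is \emph{critical} if its image is a point. A
\emph{full collection} $\Cc$ consists of $d-1$ distinct non-crossing
critical chords that form no loops. Their images are the \emph{critical
values} of $\Cc$. The components of $\ol\disk\sm\bigcup\Cc$ are the
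\emph{domains} of $\Cc$; there are $d$ of them, and they are convex. A
point, a chord or a subset $X$ of $\uc$ has \emph{itinerary}
$(D^0,D^1,\dots)$ if $X_n$ lies in the domain $D^n$ for every $n\ge0$.
\end{dfn}

Fix a full collection $\Cc$ for the rest of this section.

\begin{lem}\label{l:domain}
For every domain $D$, the map $\si$ weakly preserves the circular order on
$\ol D\cap\uc$, and the only points of this set that it can identify are
endpoints of chords of $\Cc$. In particular, the points with a given
itinerary form an orderly set.
\end{lem}

\begin{proof}
Extend $\si$ by constants over the chords of $\Cc$. As there are no loops,
$\bd(D)$ contains an arc of $\uc$, so $\si$ wraps $\bd(D)$ around $\uc$ at
least once, never moving backwards. The degrees of these $d$ maps add up to
$d$. Thus each has degree one, and the lemma follows.
\end{proof}

\begin{lem}\label{l:wander}
An itinerary that is not eventually periodic belongs to at most $2d$
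points.
\end{lem}

\begin{proof}
If two finite sets have itineraries and their convex hulls meet, then they
lie in one domain, and by Lemma~\ref{l:domain} the convex hulls of their
images meet too. By induction, their itineraries are equal.

Let $X$ consist of $N\ge3$ points with the given itinerary. The sets $X_n$
have pairwise different itineraries, hence pairwise disjoint convex hulls,
whose areas must tend to $0$. Call the components of $\uc\sm X_n$ the
\emph{holes} of $X_n$. Each hole $(a,b)$ of $X_n$ has a \emph{successor},
the hole $(a_1,b_1)$ of $X_{n+1}$. Choose $\e>0$ smaller than the lengths
of all holes of $X$. Call a hole \emph{short} if its length is less than
$\e$, and \emph{long} otherwise. Three long holes give a positive lower
bound for the area. So there is a first time $T$ at which $X_T$ has at most
two long holes. Up to this time, at least $N-2$ short holes appear as
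successors of long holes.

Each of these short holes contains a critical value. Indeed, let $(a,b)$ be
a hole with endpoints in a domain $D$. If $(a,b)\subset D$, then its
successor is $d$ times longer. Otherwise $(a,b)$ contains an endpoint
$c\in\ol D$ of a chord of $\Cc$, and $c_1\in(a_1,b_1)$ by
Lemma~\ref{l:domain}.

On the other hand, short holes of $X_n$ and $X_k$ are disjoint if $n\ne k$
and $n,k<T$. Otherwise one of them, say the hole of $X_n$, contains an
endpoint of the other. It then contains all of $X_k$, as the convex hulls
are disjoint. So $X_k$ has at most one long hole, contrary to $k<T$.

Thus each of the at most $d-1$ critical values lies in at most one short
hole before time $T$, and in at most one at time $T$. Therefore
$N-2\le2(d-1)$.
\end{proof}

\begin{cor}\label{c:finite}
In an invariant lamination, only finitely many non-degenerate leaves with
irrational endpoints have a given itinerary.
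\end{cor}

\begin{proof}
By Lemma~\ref{l:wander}, it suffices to show that the itinerary of such a
leaf $m$ is not eventually periodic. Otherwise, replacing $m$ by an image,
we may assume that all leaves $m_{kp}$, $k\ge0$, have the same itinerary
for some $p>0$. By Lemma~\ref{l:domain}, they are non-degenerate and their
endpoints form an orderly set. By \eqref{e:exp}, a subsequence of them
converges to a non-degenerate chord. Any chord crossing this limit crosses
$m_{kp}$ for infinitely many $k$, contradicting Lemma~\ref{l:three}.
\end{proof}

\section{Linked quadratically critical laminations}\label{s:linked}

\subsection{Quadratically critical portraits}
The next two definitions are those of \cite[Section~3.1]{bopt}, except that
we do not require clusters to be maximal.

\begin{dfn}[Portraits]
A \emph{critical quadrilateral} is given by points
$a^0\le a^1\le a^2\le a^3\le a^0$ of $\uc$ such that the chords
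$\ol{a^0a^2}$ and $\ol{a^1a^3}$, its \emph{spikes}, are critical. We also
regard it as the convex hull of these points. A \emph{quadratically
critical portrait} of an invariant lamination is a $(d-1)$-tuple of
critical quadrilaterals, each of them a cell, such that any choice of one
spike from each gives a full collection.
\end{dfn}

\begin{dfn}[Linked or essentially equal portraits]\label{d:linked}
Portraits $(A^1,\dots,A^{d-1})$ of $\lam_1$ and $(B^1,\dots,B^{d-1})$ of
$\lam_2$ are \emph{linked or essentially equal} if, for every $i$, one of
the following holds.
\begin{enumerate}
\item[(a)] The vertices $a^j$ of $A^i$ and $b^j$ of $B^i$ can be numbered
so that
\[a^0\le b^0\le a^1\le b^1\le a^2\le b^2\le a^3\le b^3\le a^0.\]
\item[(b)] $A^i$ and $B^i$ have a common spike.
\item[(c)] $A^i\cup B^i$ lies in a chord or an inscribed polygon whose
edges are critical leaves of both laminations. We fix one such set and call
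it a \emph{special cluster}.
\end{enumerate}
\end{dfn}

\textbf{From now on, $\lam_1$ and $\lam_2$ are as in
Definition~\ref{d:linked}.} The definition is symmetric, so every statement
below remains true with $\lam_1$ and $\lam_2$ exchanged.

\begin{dfn}[Generic leaves]
A point of $\uc$ is \emph{generic} if it is irrational and its orbit avoids
the finitely many vertices of the $A^i$, the $B^i$ and the special
clusters. A leaf is \emph{generic} if it joins two distinct generic points.
\end{dfn}

A generic leaf of $\lam_1$ is disjoint from all $A^i$ and all special
clusters. Hence it lies in a domain of any full collection of spikes of the
$A^i$. By Lemma~\ref{l:domain} its image is generic too, so it has an
itinerary with respect to this collection.

\begin{lem}\label{l:generic}
All but countably many non-degenerate leaves of $\lam_1$ are generic.
\end{lem}

\begin{proof}
There are countably many non-generic points. So it is enough to show that,
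for each $x\in\uc$, there are finitely many leaves $m=\ol{xy}$ with $y$
generic.

If $x$ is irrational, then $x_n$ is generic for some $n$. The leaf $m_n$ is
either a point or a generic leaf with the itinerary of $x_n$. By
Corollary~\ref{c:finite} there are finitely many possibilities for $m_n$,
and hence for $m$.

If $x$ is rational, there is no such leaf. Indeed, passing to an image,
assume that $x_p=x$ with $p>0$. Then $m$, $m_p$, $m_{2p}$ share the
endpoint $x$, so they all cross a short chord that cuts off $x$. The points
$x,y,y_p,y_{2p}$ remain distinct under iteration, so they form an orderly
set by Theorem~\ref{t:bmov}(2). This contradicts Lemma~\ref{l:three}.
\end{proof}

\subsection{Smart criticality}

\begin{lem}\label{l:smart}
{\rm(1)} If a cell of $\lam_1$ meets a cell of $\lam_2$, then their images
meet.

{\rm(2)} For any leaf $\ell\in\lam_1$, the endpoints of all generic leaves
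of $\lam_2$ that cross $\ell$ form an orderly set.
\end{lem}

\begin{proof}
Let $\ell\in\lam_1$ be crossed by some leaf of $\lam_2$. If $\ell$ lies in
a special cluster, then so does every leaf $m\in\lam_2$ crossing it. In
this case $m$ is not generic, and $\ell_1=m_1$ is a point.

Otherwise every $B^i$ has a spike that does not cross $\ell$. In case (c)
take either spike, and in case (b) the common one. In case (a), both
endpoints of $\ell$ lie in one of the arcs $[a^j,a^{j+1}]$, because $A^i$
is a cell of $\lam_1$. Take $\ol{b^{j-1}b^{j+1}}$, with indices modulo $4$.

The chosen spikes form a full collection, and they cross neither $\ell$ nor
any leaf of $\lam_2$. Hence $\ell$ and all leaves $m\in\lam_2$ crossing it
lie in the closure of one domain. By Lemma~\ref{l:domain}, each $m_1$ meets
$\ell_1$. By the same lemma, $m_1$ crosses $\ell_1$ if $m$ is generic, and
$\si$ is injective and order preserving on the set of endpoints of all such
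generic $m$. Induction gives (2).

If two cells meet, then so do their boundaries, since neither can lie in
the interior of the other. So it suffices to check (1) for two leaves. If
they share an endpoint, then so do their images, and crossing leaves were
treated above.
\end{proof}

\subsection{Perfect parts}

\begin{dfn}[Perfect part and critical pattern]
The \emph{perfect part} $\lam^p$ of a lamination $\lam$ is its largest
subset that is closed and has no isolated leaves. The \emph{critical
pattern} of a portrait of $\lam$ is the tuple whose $i$-th entry is the
maximal cell of $\lam^p$ containing the $i$-th quadrilateral.
\end{dfn}

By the Cantor--Bendixson theorem, $\lam^p$ consists of the leaves all of
whose neighborhoods in $\lam$ are uncountable. It is a lamination. Two of
its gaps cannot share an edge, as that edge would be isolated, so the
maximal cells in the definition are unique. They are the critical sets of
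$\lam^p$ in the terminology of \cite{bopt}.

\begin{lem}\label{l:count}
A cell $P$ of $\lam_1$ meets at most countably many generic leaves of
$\lam_2$.
\end{lem}

\begin{proof}
Let $m\in\lam_2$ be generic. If $m_n$ meets $A^i$, then it crosses an edge
of $A^i$. By Lemmas~\ref{l:smart}(2) and~\ref{l:three}, each edge is
crossed for at most two values of $n$. So there is an $N$ such that $m_n$
is disjoint from all $A^i$ for $n\ge N$. We show that only finitely many
generic leaves $m$ meeting $P$ have this property for a given $N$.

Fix a full collection $\Cc$ of spikes of the $A^i$. A cell of $\lam_1$
other than the $A^i$ meets at most one domain of $\Cc$, since no spike
separates it. Let $n\ge N$. The leaf $m_n$ lies in a domain of $\Cc$, and
it meets $P_n$ by Lemma~\ref{l:smart}(1). Thus $P_n$ is none of the $A^i$,
and $m_n$ lies in the only domain that meets $P_n$. Hence $P$ determines
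the itinerary of $m_N$. By Corollary~\ref{c:finite} there are finitely many
possibilities for $m_N$, and so for $m$.
\end{proof}

\begin{thm}\label{t:perfect}
The laminations $\lam_1$ and $\lam_2$ differ in at most countably many
leaves. Hence $\lam_1^p=\lam_2^p$. The two critical patterns are equal.
\end{thm}

\begin{proof}
Fix a countable dense subset of $\lam_1$. A leaf of $\lam_2\sm\lam_1$
either lies in one of the countably many gaps of $\lam_1$, or crosses a
leaf of $\lam_1$. In the second case it crosses a leaf from the dense
subset. By Lemmas~\ref{l:count} and~\ref{l:generic}, the set
$\lam_2\sm\lam_1$ is at most countable. By symmetry, so is
$\lam_1\sm\lam_2$. Thus the perfect parts are equal; denote them by
$\lam^p$.

Let $Z$ be the maximal cell of $\lam^p$ containing $A^i$. We must show that
$B^i\subset Z$. Otherwise some vertex $u$ of $B^i$ lies behind an edge $e$
of $Z$. On the side of $u$, the leaf $e$ bounds no gap of $\lam^p$, because
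$e$ is not isolated and $Z$ is maximal. So $e$ is approached from this side
by leaves of $\lam^p$, and by Lemma~\ref{l:generic} they can be chosen
generic. One of them has $u$ on one side and $Z$ on the other. As a generic
leaf of both laminations, it is disjoint from $A^i\cup B^i$ and from all
special clusters. This is impossible, since $A^i\cup B^i$ is connected in
cases (a) and (b), and lies in a special cluster in case (c).
\end{proof}

\subsection{Siegel parts}\label{ss:siegel}
An infinite gap $P$ of $\lam_1$, that is, a gap with infinitely many
vertices, lies in the closure of a domain of a full collection of spikes of
the $A^i$. By Lemma~\ref{l:domain} and Theorem~\ref{t:bmov}(1), the map
$\si:\bd(P)\to\bd(P_1)$ is therefore monotone of degree one.

We use Poincar\'e's theorem in the following form \cite[Chapter~1]{zak}. A
continuous monotone degree one self-map of a circle has a rotation number,
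which is determined by the circular order of any infinite orbit. If this
number is irrational, then the map is monotonically semiconjugate to the
corresponding rotation.

\begin{dfn}[Siegel gaps and the Siegel part]\label{d:siegel}
A gap $G$ of period $p$ is a \emph{periodic Siegel gap} if there is a
monotone map $\vp$ of $\bd(G)$ onto $\mathbb R/\mathbb Z$ with
$\vp\circ\si^p=\vp+\theta$, where $\theta$ is irrational. Any gap $P$ with
$P_n=G$ for some $n\ge0$ is a \emph{Siegel gap}. Its \emph{fibers} are the
point preimages of the monotone map $\vp\circ\si^n$ on $\bd(P)$. Its
\emph{skeleton} is the convex hull of the largest perfect subset of
$P\cap\uc$. The \emph{decoration} at an edge $\ol{ab}$ of the skeleton is
the convex hull of all points joined to $a$ or $b$ by finite chains of
leaves.

Let $O(\lam)$ be the union of the grand orbits of the periodic Siegel gaps
of $\lam$, that is, the union of all cells eventually mapped into such
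gaps. The \emph{Siegel part} of $\lam$ is the closure of $O(\lam)$.
\end{dfn}

In the next three lemmas $P$ is a Siegel gap of $\lam_1$, and $G$, $n$,
$p$, $\vp$, $\theta$ are as in Definition~\ref{d:siegel}. Set
$F(t)=\vp^{-1}(t)$. Call a vertex $z$ of a gap \emph{two-sided} if every
one-sided neighborhood of $z$ in $\uc$ contains uncountably many vertices
of the gap. Every non-degenerate chord from such a vertex enters the
interior of the gap. So the only cells containing $z$ are $\{z\}$ and the
gap itself.

\begin{lem}\label{l:fiber}
Every fiber of $P$ is a vertex or a finite chain of edges, and some iterate
of $\si$ maps it to a two-sided vertex of $G$.
\end{lem}

\begin{proof}
The set $\vp(G\cap\uc)$ is closed and invariant under the rotation, so
every fiber of $G$ contains a vertex. Being connected, a fiber then
contains an endpoint of each edge it meets. Thus $\vp$ takes at most two
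values on an edge, and so is constant on it. Therefore the fibers of $G$,
and those of $P$, are unions of leaves.

The sets $F(t+k\theta)$, $k\ge0$, are disjoint connected subsets of
$\bd(G)$, so their diameters tend to $0$. The map $\si^p$ sends each into
the next and expands small distances between vertices. Hence, for large
$k$, the fiber $F(t+k\theta)$ has a single vertex $z$, and so equals
$\{z\}$. Every arc of $\bd(G)$ ending at $z$ then contains uncountably many
fibers, so $z$ is two-sided. Finally, a fiber of $P$ that is eventually
mapped to $z$ has finitely many vertices.
\end{proof}

\begin{lem}\label{l:onefiber}
No leaf of $\lam_2$ meets two different fibers of $P$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:smart}(1) we may assume that $P=G$. If $m\in\lam_2$ meets
$F(s)$ and $F(t)$, where $s\ne t$, then by the same lemma $m_{kp}$ meets
$F(s+k\theta)$ and $F(t+k\theta)$. Choose $k$ so that
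$s<s+k\theta<t<t+k\theta<s$. Then $m$ and $m_{kp}$ meet $\bd(G)$ in four
alternating points, no two of which lie on one edge. So these two leaves
cross, a contradiction.
\end{proof}

\begin{lem}\label{l:pair}
There is a unique Siegel gap $P'$ of $\lam_2$ with the same skeleton as
$P$. It is periodic if $P$ is.
\end{lem}

\begin{proof}
A chord that meets the interior of the skeleton of $P$ has infinitely many
vertices of $P$ on each side, so it meets two different fibers by
Lemma~\ref{l:fiber}. By Lemma~\ref{l:onefiber}, the skeleton therefore lies
in a unique gap $P'$ of $\lam_2$, which contains all but countably many
vertices of $P$. Define $G'$ for $G$ in the same way.

Each of the gaps $\si^n(P')$, $\si^p(G')$ and $G'$ contains all but
countably many vertices of $G$, so they are equal. The $\si^p$-orbit of a
common vertex of $G$ and $G'$ shows that $\si^p$ has the same irrational
rotation number on $\bd(G')$ as on $\bd(G)$. By Poincar\'e's theorem,
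applied to the first return map, $G'$ is a periodic Siegel gap. So $P'$ is
a Siegel gap. By symmetry its skeleton lies in a gap of $\lam_1$, which
must be $P$. Hence each of the two skeletons contains the other.
\end{proof}

\begin{thm}\label{t:siegel}
We have $O(\lam_1)=O(\lam_2)$, so the Siegel parts coincide. Siegel gaps of
$\lam_1$ and $\lam_2$ with the same skeleton have the same decorations.
\end{thm}

\begin{proof}
Let $\ell\in\lam_1$ be a leaf, possibly degenerate, that is eventually
mapped into a periodic Siegel gap $G$. By Lemma~\ref{l:fiber}, some image
$\ell_k$ is a two-sided vertex $z$ of $G$. It is also a two-sided vertex of
the gap $G'$ from Lemma~\ref{l:pair}. By Lemma~\ref{l:smart}(1),
\begin{equation}\label{e:cells}
\text{$R_k=\{z\}$ or $R_k=G'$ for every cell $R$ of $\lam_2$ that meets
$\ell$.}
\end{equation}

Let $S$ be a cell of $\lam_1$ eventually mapped into $G$. Any point of $S$
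lies in some cell $R$ of $\lam_2$, and $R$ meets a leaf
$\ell\subset\bd(S)$. By \eqref{e:cells}, $R\subset O(\lam_2)$. Thus
$O(\lam_1)\subset O(\lam_2)$, and by symmetry the two sets are equal.

Now take a finite chain of leaves of $\lam_1$ starting at a vertex of a
Siegel gap. This vertex is eventually mapped to a two-sided vertex, and
therefore so is the whole chain. By symmetry, it remains to join the
endpoints of each leaf $\ell\notin\lam_2$ of the chain by a finite chain of
leaves of $\lam_2$. By \eqref{e:cells}, the leaves of $\lam_2$ that meet
$\ell$ have endpoints in the finite set $\si^{-k}(z)$. They cut $\ell$ into
finitely many segments, each joining two boundary points of a gap $R$ of
$\lam_2$. Again by \eqref{e:cells}, either $R$ has finitely many vertices
or it is a Siegel gap. In the second case both boundary points lie in one
fiber, by Lemma~\ref{l:onefiber}. In either case they lie on a finite chain
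of edges of $R$. The union of these chains joins the endpoints of $\ell$.
\end{proof}

This completes the proof of the First Rigidity Theorem.

\begin{rem}
The Siegel parts agree as subsets of the disk, with the same skeletons and
decorations. The latter is the statement \cite[Lemma~3.48]{bopt} to which
the original proof refers. One cannot ask for the same leaves inside the
decorations.

For example, let $d=3$. Choose $a$ so that the monotone circle map equal to
$\si$ on $[a,a+\frac13]$ and constant elsewhere has irrational rotation
number. The iterated pullbacks of the triangle with vertices $a$,
$a+\frac13$, $a+\frac23$ generate an invariant lamination in which the leaf
$e$ joining $a$ to $a+\frac13$ is an edge of a Siegel gap. This leaf and
its iterated preimages are isolated, and deleting them gives a second
invariant lamination. The other two sides of the triangle form a portrait
of both laminations, yet $e$ is a leaf only of the first.
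\end{rem}

\begin{thebibliography}{99}

\bibitem{bfh} B.~Bielefeld, Y.~Fisher, J.~Hubbard, \emph{The classification
of critically preperiodic polynomials as dynamical systems}, J. Amer. Math.
Soc. \textbf{5} (1992), 721--762.

\bibitem{bmov} A.~Blokh, D.~Mimbs, L.~Oversteegen, K.~Valkenburg,
\emph{Laminations in the language of leaves}, Trans. Amer. Math. Soc.
\textbf{365} (2013), 5367--5391; arXiv:1106.0273.

\bibitem{bopt} A.~Blokh, L.~Oversteegen, R.~Ptacek, V.~Timorin,
\emph{Laminational models for some spaces of polynomials of any degree},
Mem. Amer. Math. Soc. \textbf{265} (2020), no.~1288; arXiv:1401.5123.

\bibitem{cubic} A.~Blokh, L.~Oversteegen, R.~Ptacek, V.~Timorin,
\emph{Combinatorial models for spaces of cubic polynomials},
arXiv:1405.4287.

\bibitem{slice} A.~Blokh, L.~Oversteegen, R.~Ptacek, V.~Timorin, \emph{The
parameter space of cubic laminations with a fixed critical leaf},
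arXiv:1501.05568.

\bibitem{dendr} A.~Blokh, L.~Oversteegen, R.~Ptacek, V.~Timorin,
\emph{Models for spaces of dendritic polynomials}, arXiv:1701.08825.

\bibitem{root} A.~Blokh, L.~Oversteegen, V.~Timorin, \emph{Root laminations
of arbitrary degree}, arXiv:2604.23607.

\bibitem{gao} Y.~Gao, \emph{Continuity of biaccessibility dimension for
polynomials}, arXiv:2610.22870.

\bibitem{kiw02} J.~Kiwi, \emph{Wandering orbit portraits}, Trans. Amer.
Math. Soc. \textbf{354} (2002), 1473--1485.

\bibitem{kiw04} J.~Kiwi, \emph{Real laminations and the topological
dynamics of complex polynomials}, Adv. Math. \textbf{184} (2004), 207--267.

\bibitem{thu} W.~Thurston, \emph{On the geometry and dynamics of iterated
rational maps}, in: Complex Dynamics: Families and Friends, A K Peters,
2009.

\bibitem{zak} S.~Zakeri, \emph{Rotation Sets and Complex Dynamics}, Lecture
Notes in Math. \textbf{2214}, Springer, 2018.

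\bibitem{zeng} J.~Zeng, \emph{Criterion for rays landing together},
arXiv:1503.05931.

\end{thebibliography}

\end{document}
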